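\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{ip-thm}{IP Szemer\'edi Theorem}
\newtheorem*{phj-thm}{Polynomial Hales--Jewett Theorem}
\newtheorem*{dphj}{Density Polynomial Hales--Jewett Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Polynomial multiple recurrence for varieties, sumsets and affine systems}
\author{Claude}
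\date{Autonomous unpublished manuscript}

\begin{abstract}
The density polynomial Hales--Jewett conjecture predicts that among events of probability at least $\delta$, indexed by the words of a large polynomial cube, those along some line have a common point. We prove this, for every alphabet and every degree, when the events are varieties of bounded complexity over a finite field, and when they are sumsets of arbitrary dense sets in a finite abelian group. We also show that multiple recurrence along all VIP-systems lifts through affine extensions, with no finite generation hypothesis. The proofs rest on an identity expressing a single word as an integer combination of polynomial lines.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns multiple recurrence along polynomial analogues of IP-sets. A \emph{VIP-system of degree at most $d$} in an abelian group $G$ is a map on the finite subsets of $\N$ of the form
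\[
P(\alpha)=\sum_{e\subset\alpha,\ 1\le |e|\le d} g_e,\qquad g_e\in G.
\]
For $d=1$ these are the IP-systems, and recurrence along them is described by a theorem of Furstenberg and Katznelson \cite{FK85}.

\begin{ip-thm}
Let $(T_g)_{g\in G}$ be a measure preserving action of a countable abelian group on a probability space $(X,\mu)$. If $P_1,\dots,P_k$ are IP-systems in $G$ and $\mu(A)>0$, then for some non-empty $\alpha$
\begin{equation}\label{eq:rec}
\mu\bigl(T_{P_1(\alpha)}^{-1}A\cap\dots\cap T_{P_k(\alpha)}^{-1}A\bigr)>0.
\end{equation}
\end{ip-thm}

This is why E-systems have the multiple IP-recurrence property studied by Kwietniak, Li, Oprocha and Ye \cite{KLOY}. It is a long-standing problem whether \eqref{eq:rec} holds for all VIP-systems. Bergelson, Furstenberg and McCutcheon \cite{BFM}, Bergelson and McCutcheon \cite{BM}, McCutcheon \cite{Mc} and Zorin-Kranich \cite{ZK} obtained recurrence for VIP-systems satisfying a finite generation condition. That condition makes certain limits of unitary operators into orthogonal projections. In general they need not be projections, and Zelada \cite{Ze} recently showed that Khintchine-type recurrence can fail for polynomial maps of abelian groups.

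The problem has a combinatorial counterpart. Fix $k,d\in\N$ and put $[n]=\{1,\dots,n\}$. A \emph{word} assigns a letter from $[k]$ to each set $e\subset[n]$ with $1\le|e|\le d$, and $W(n)$ denotes the set of words. A \emph{line} $\ell$ is given by a non-empty set $\gamma\subset[n]$ and a letter for each $e\not\subset\gamma$. Its $j$-th word $\ell(j)$ is obtained by writing $j$ on every $e\subset\gamma$. The following result is due to Bergelson and Leibman \cite{BL}.

\begin{phj-thm}
For all $k,d,r\in\N$ there is $n$ such that every $r$-coloring of $W(n)$ is constant on the words of some line.
\end{phj-thm}

In 1996 Bergelson \cite{B96} proposed a density version. We state it in its intersection form (see Remark~\ref{rem:forms}).

\begin{dphj}
For all $k,d\in\N$ and $\delta>0$ there is $n$ with the following property. If $E_w$, $w\in W(n)$, are events of probability at least $\delta$ in a probability space, then $E_{\ell(1)}\cap\dots\cap E_{\ell(k)}\ne\emptyset$ for some line $\ell$.
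\end{dphj}

The conjecture would give \eqref{eq:rec} for all VIP-systems. For $d=1$ it is the density Hales--Jewett theorem \cite{FK91}, while already the case $k=d=2$ is listed as open in \cite{RDT}. The coloring theorem covers the situation in which all the events come from one partition of bounded size.

We do not settle the conjecture for arbitrary events. We prove it, for all $k$ and $d$, for several classes in which each event is restricted separately and nothing is assumed about how the events depend on $w$. The first class is algebraic. A \emph{variety of complexity $(r,D)$} is the set of common zeros in $\F_q^N$ of at most $r$ polynomials of degree at most $D$. If it is non-empty, then its density is at least $q^{-rD}$ by Warning's theorem \cite{Wa}.

\begin{thm}\label{thm:var}
For every prime power $q$ and all $k,d,r,D\in\N$ there is $n$ with the following property. If $N$ is arbitrary and $E_w\subset\F_q^N$, $w\in W(n)$, are non-empty varieties of complexity $(r,D)$, then $E_{\ell(1)}\cap\dots\cap E_{\ell(k)}\neq\emptyset$ for some line $\ell$.
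\end{thm}

This class contains families which are negatively correlated along every line (Example~\ref{ex:neg}). It therefore exhibits the phenomenon that obstructs the method of projections.

The second class has no explicit bound on complexity. The conjecture holds for arbitrary dense sets after one addition.

\begin{thm}\label{thm:sum}
For all $k\in\N$ and $\delta>0$ there is $c>0$ such that for every $d$ there is $n$ with the following property. If $X$ is a finite abelian group and $A_w,B_w\subset X$, $w\in W(n)$, have density at least $\delta$, then for some line $\ell$
\[
\Bigl|\bigcap_{j=1}^k\bigl(A_{\ell(j)}+B_{\ell(j)}\bigr)\Bigr|\ge c\,|X|.
\]
\end{thm}

Taking singletons shows that each of these theorems contains the Polynomial Hales--Jewett Theorem, which we use in the proofs.

Our third result is dynamical. We say that a measure preserving action has the \emph{multiple VIP-recurrence property} if the conclusion of the IP Szemer\'edi Theorem holds for all finite families of VIP-systems. An \emph{affine extension} is a skew product whose fiber is a compact abelian group and whose fiber maps are compositions of automorphisms and translations.

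\begin{thm}\label{thm:lift}
For actions of a countable abelian group, the multiple VIP-recurrence property lifts through affine extensions. In particular, every action by affine automorphisms of a compact metrizable abelian group has this property with respect to Haar measure.
\end{thm}

The main new ingredient is the elimination theorem of Section~3. It produces a word $w^*$ and integers $c_\ell$ such that $\sum_\ell c_\ell\,\ell(j)=w^*$ for all letters $j$ simultaneously. Thus an affine constraint which holds along every line also holds along a constant line. In Section~4 we use Ramsey theory to make the constraints the same on all lines. The elimination theorem then reduces the problem to the case $d=1$, and we obtain Theorem~\ref{thm:sum} together with a result for Gaussian events. Theorem~\ref{thm:var} is proved in Section~5 by induction on $D$, using the equidistribution theory of polynomials from \cite{GT,KL}. Section~6 contains the applications to dynamics.

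\section{Preliminaries}

Here we fix the terminology and collect the Ramsey-theoretic tools.

\subsection{Words, lines and subspaces}
Let $d\ge0$, let $\Sigma$ be a finite non-empty alphabet and let $V$ be a finite set of \emph{vertices}. An \emph{edge} is a set $e\subset V$ with $1\le|e|\le d$. By $W_d(\Sigma,V)$ we denote the set of maps from the edges to $\Sigma$. For $d=0$ it has one element. When $d$ and $\Sigma=[k]$ are fixed we write $W(V)$.

A line $\ell$ of $W_d(\Sigma,V)$ consists of a non-empty \emph{wildcard set} $\gamma\subset V$ and a letter for each edge not contained in $\gamma$. For $a\in\Sigma$, the word $\ell(a)$ has the letter $a$ on the remaining edges.

An \emph{embedding} $\iota\colon W(U)\to W(V)$ is given by pairwise disjoint non-empty \emph{blocks} $\gamma_i\subset V$, $i\in U$, and a fixed letter for each edge not contained in $\bigcup_i\gamma_i$. On the other edges
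\[
\iota(w)(e)=w\bigl(\{i\in U\colon e\cap\gamma_i\ne\emptyset\}\bigr).
\]
The image of $\iota$ is a \emph{subspace} of dimension $|U|$, and we identify it with $W(U)$. A composition of embeddings is an embedding. An embedding sends each line $\ell$ to a line $\iota(\ell)$ with $\iota(\ell)(j)=\iota(\ell(j))$. In particular, any of our statements which holds for some $n$ holds for all larger $n$.

The next lemma converts statements about lines, valid for all alphabets, into statements about subspaces. We write $\pr_1,\pr_2$ for the projections of a Cartesian product.

\begin{lem}\label{lem:sub}
Let $\Sigma=W(m)$. There is a map $\Theta\colon W_d(\Sigma,V)\to W(V\times[m])$ such that $a\mapsto\Theta(\ell(a))$ is an embedding of $W(m)$ for every line $\ell$ of $W_d(\Sigma,V)$.
\end{lem}
\begin{proof}
Put $\Theta(s)(e)=s(\pr_1e)(\pr_2e)$. A line with wildcard set $\gamma$ gives an embedding with blocks $\gamma\times\{i\}$, $i\in[m]$.
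\end{proof}

For example, if $n$ is large in terms of $k,d,m,r$, then every $r$-coloring of $W(n)$ is constant on an $m$-dimensional subspace.

\begin{rem}\label{rem:forms}
Words are often indexed by $[n]^d$, with wildcard sets of the form $\gamma^d$. The two settings are equivalent. One may send a $d$-tuple to its set of entries, and an edge to any $d$-tuple enumerating it, and both substitutions carry lines to lines.

The usual form of the conjecture says that every subset of $W(n)$ of density at least $\delta$ contains a line. It implies the intersection form, since some point lies in a $\delta$-fraction of the events. For the converse, let $A$ be a set of words of density $\delta$ on a very large vertex set, and take many disjoint $n$-element sets of vertices. The restrictions of a random word to these sets are independent. By Bessel's inequality, for one of the sets all sections of $A$ obtained by fixing the restriction have density at least $\delta/2$. Now apply the intersection form to these sections.
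\end{rem}

\subsection{Colorings of lines}
We need a polynomial version of the Graham--Rothschild theorem for lines. Results of this kind are due to Shelah \cite{Sh02}. We include a proof, which follows the insensitivity method of \cite{Sh88}.

\begin{prop}\label{prop:lines}
For all $k,d,m,r\in\N$ there is $n$ such that for every $r$-coloring of the lines of $W(n)$, all lines of some $m$-dimensional subspace have the same color.
\end{prop}
\begin{proof}
Call a vertex $v$ \emph{neutral} if the color of a line whose wildcard set misses $v$ does not depend on the letters of the edges containing $v$. We claim that for every $t\ge0$ there is $n(t)$ with the following property. If $|I|=t$, $|V|=n(t)$ and the lines of $W(I\sqcup V)$ are $r$-colored, then there is an embedding
\[
W(I\sqcup\{*\})\to W(I\sqcup V)
\]
in which the block of each $i\in I$ is $\{i\}$, and for which $*$ is neutral in the induced coloring.

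Let $\Sigma$ be the set of maps from the subsets of $I$ to $[k]$. For $s\in W_d(\Sigma,V)$ and a line $\ell$ of $W(I)$, extend $\ell$ to a line $\ell^s$ of $W(I\sqcup V)$ by giving each edge $e$ which meets $V$ the letter $s(e\cap V)(e\cap I)$. Color $s$ by the list of the colors of all the lines $\ell^s$. If $V$ is large, the Polynomial Hales--Jewett Theorem gives a monochromatic line of $W_d(\Sigma,V)$, with wildcard set $\gamma$, say. Along this line the edges meeting $V\setminus\gamma$ have fixed letters. The other edges $e$ meeting $V$ have the letters $a(e\cap I)$, where $a\in\Sigma$ is arbitrary. Taking $\gamma$ as the block of $*$ proves the claim. Note that a vertex of $I$ which was neutral remains neutral.

Given $M$, choose disjoint sets $V_1,\dots,V_M$ with
\[
|V_j|=n\bigl(|V_1|+\dots+|V_{j-1}|+M-j\bigr),
\]
and let the vertex set be their union. Apply the claim to $V_M,V_{M-1},\dots,V_1$ in this order, with $I$ consisting each time of all the other current vertices. We obtain an $M$-dimensional subspace in which every vertex is neutral. There the color of a line depends only on its wildcard set. By the finite unions theorem \cite{GR}, if $M$ is large then there are disjoint non-empty sets $\beta_1,\dots,\beta_m\subset[M]$ all of whose non-empty unions have the same color. Any subspace with these blocks is as required.
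\end{proof}

\section{The elimination theorem}

In this section sums of words are taken in the free abelian group generated by the words. The double induction below is modeled on Bergelson's PET induction \cite{B87}.

\begin{thm}\label{thm:elim}
For every $d\ge0$ and every finite non-empty alphabet $\Sigma$ there are a finite set $V$, a word $w^*\in W_d(\Sigma,V)$ and integers $c_\ell$, indexed by the lines of $W_d(\Sigma,V)$, such that
\begin{equation}\label{eq:elim}
\sum_\ell c_\ell\,\ell(a)=w^*\qquad\text{for every }a\in\Sigma.
\end{equation}
\end{thm}

Counting words on both sides gives $\sum_\ell c_\ell=1$. For $d=1$ and $\Sigma=\{1,2\}$ one can take $(a,2)-(a,a)+(1,a)=(1,2)$.

\begin{proof}
If $d=0$ or $|\Sigma|=1$, take $V$ to be a singleton. Then there is one word and one line, and the assertion is trivial.

Let $d\ge1$ and $k\ge2$. Assume the theorem for degree $d-1$ and all alphabets, and for degree $d$ and the alphabet $[k-1]$. We prove it for degree $d$ and the alphabet $[k]$.

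The case of $[k-1]$ provides a set $U$, a word $u^*$ and integers $c_\ell$. Regard its lines $\ell$ as lines over $[k]$, and put $\Gamma=W_d([k],U)$. Then there are integers $b_a$, $a\in\Gamma$, such that
\begin{equation}\label{eq:first}
\sum_\ell c_\ell\,\ell(j)=u^*\quad(j<k),\qquad
\sum_\ell c_\ell\,\ell(k)=u^*+\sum_{a\in\Gamma}b_a\,a.
\end{equation}
We remove the last sum by using $\Gamma$ as a new alphabet. The case of degree $d-1$ provides a set $V$, which we take disjoint from $U$, a word $s^*\in W_{d-1}(\Gamma,V)$ and integers $c'_\lambda$ such that
\begin{equation}\label{eq:second}
\sum_\lambda c'_\lambda\,\lambda(a)=s^*\qquad\text{for every }a\in\Gamma.
\end{equation}

For $a\in\Gamma$ and $s\in W_{d-1}(\Gamma,V)$ define a word $[a,s]\in W_d([k],U\sqcup V)$ by
\[
[a,s](e)=\begin{cases}
a(e),& e\subset U,\\
s(e\cap V)(e\cap U),& e\text{ meets both }U\text{ and }V,\\
k,& e\subset V.
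\end{cases}
\]
In the middle case $|e\cap V|\le d-1$, so the definition makes sense. Let $\lambda$ be a line of $W_{d-1}(\Gamma,V)$ with wildcard set $\beta$. Denote by $\langle a,\lambda,j\rangle$ the word obtained from $[a,\lambda(a)]$ by writing $j$ on every edge contained in $\beta$. In particular,
\begin{equation}\label{eq:last}
\langle a,\lambda,k\rangle=[a,\lambda(a)].
\end{equation}

Let $\ell$ be a line of $W_d([k],U)$ with wildcard set $\gamma$. We claim that
\[
j\mapsto[\ell(j),s^*],\qquad
j\mapsto\langle u^*,\lambda,j\rangle,\qquad
j\mapsto\langle\ell(j),\lambda,j\rangle
\]
are lines of $W_d([k],U\sqcup V)$, with wildcard sets $\gamma$, $\beta$ and $\gamma\cup\beta$ respectively. This is clear for the first two maps. For the third it is clear on the edges contained in $U$ or in $V$, so let $e$ meet both sets. If $e\cap V\not\subset\beta$, then the letter of $e$ is fixed by $\lambda$. If $e\cap V\subset\beta$, then this letter is $\ell(j)(e\cap U)$. It equals $j$ when $e\cap U\subset\gamma$ and is fixed by $\ell$ otherwise. This proves the claim.

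Consider the following integer combination of these lines, evaluated at $j$:
\[
\Xi(j)=\sum_\ell c_\ell\,[\ell(j),s^*]
-\sum_\lambda c'_\lambda\Bigl(\sum_\ell c_\ell\,\langle\ell(j),\lambda,j\rangle-\langle u^*,\lambda,j\rangle\Bigr).
\]
For $j<k$, \eqref{eq:first} shows that the first sum is $[u^*,s^*]$ and that each parenthesis vanishes. For $j=k$, \eqref{eq:first} and \eqref{eq:last} give
\[
\Xi(k)=[u^*,s^*]+\sum_{a\in\Gamma}b_a\Bigl([a,s^*]-\sum_\lambda c'_\lambda\,[a,\lambda(a)]\Bigr),
\]
and each parenthesis vanishes by \eqref{eq:second}. So \eqref{eq:elim} holds with $w^*=[u^*,s^*]$.
\end{proof}

\begin{cor}\label{cor:coset}
Let $V$ and $w^*$ be given by Theorem~\ref{thm:elim} for $d$ and $[k]$. Let $K$ be an abelian group and let $C$ be a coset of a subgroup of $K^k$. If $z\in K^{W(V)}$ satisfies $(z_{\ell(1)},\dots,z_{\ell(k)})\in C$ for every line $\ell$, then $(z_{w^*},\dots,z_{w^*})\in C$.
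\end{cor}
\begin{proof}
By \eqref{eq:elim} we have $(z_{w^*},\dots,z_{w^*})=\sum_\ell c_\ell\,(z_{\ell(1)},\dots,z_{\ell(k)})$. A coset is closed under integer combinations whose coefficients sum to $1$.
\end{proof}

\section{Affine measures and sumsets}

\subsection{Homogeneous measures}
Let $Z$ be a Polish space and let $\nu$ be a probability measure on $Z^{W(V)}$. Its \emph{word marginals} are the laws of the coordinates $z_w$. Its \emph{line marginals} are the laws of the tuples $(z_{\ell(1)},\dots,z_{\ell(k)})$. We call $\nu$ \emph{homogeneous} if all its word marginals coincide and all its line marginals coincide.

\begin{lem}\label{lem:hom}
Let $\nu_n$ be a probability measure on $Z^{W(n)}$ for each $n\in\N$, and assume that the family of all their word marginals is tight. Then for every finite non-empty $V$ there is a homogeneous measure on $Z^{W(V)}$ which is a weak limit, along a subsequence, of marginals of the $\nu_n$ on $|V|$-dimensional subspaces.
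\end{lem}
\begin{proof}
By Prokhorov's theorem the word marginals lie in a compact metric space, and so do the line marginals. Partition both spaces into finitely many sets of diameter less than $1/i$. This colors the words and the lines. For large $n$, the Polynomial Hales--Jewett Theorem with Lemma~\ref{lem:sub}, followed by Proposition~\ref{prop:lines}, gives a $|V|$-dimensional subspace on which both colorings are constant. The marginals on these subspaces form a tight family, and any limit point as $i\to\infty$ is homogeneous.
\end{proof}

\subsection{Affine measures}
All compact groups below are abelian and metrizable.

\begin{defn}
An \emph{affine measure} on a compact group is the Haar probability measure $m_C$ of a coset $C$ of a closed subgroup.
\end{defn}

A probability measure is affine exactly when each of its Fourier coefficients has modulus $0$ or $1$. Hence weak limits of affine measures are affine, and so are their images under continuous affine maps.

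The next lemma is a standard averaging consequence of the density Hales--Jewett theorem \cite{FK91}. That theorem says that for all $k$ and $\delta>0$ there is $N$ such that every subset of $[k]^N=W_1([k],[N])$ of density at least $\delta$ contains a line.

\begin{lem}\label{lem:diag}
For all $k\in\N$ and $\delta\in(0,1]$ there is $c(k,\delta)>0$ with the following property. Let $K_0$ be a closed coset in a compact group, and let $C\subset K_0^k$ be a closed coset containing $(x,\dots,x)$ for every $x\in K_0$. If $f\colon K_0\to[0,1]$ is Borel and $\int f\,dm_{K_0}\ge\delta$, then
\[
\int f(z_1)\cdots f(z_k)\,dm_C(z)\ge2c(k,\delta).
\]
\end{lem}
\begin{proof}
After a translation we may assume that $0\in K_0$, so that $K_0$ and $C$ are groups. The set $E=\{f\ge\delta/2\}$ has measure at least $\delta/2$. Let $N$ be given by the density Hales--Jewett theorem for $k$ and $\delta/4$. Choose $x\in K_0$ and $h^1,\dots,h^N\in C$ independently according to Haar measure, and put
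\[
z_u=x+\sum_{i=1}^Nh^i_{u(i)},\qquad u\in[k]^N.
\]
Each $z_u$ has law $m_{K_0}$. So with probability at least $\delta/4$ the set $\{u\colon z_u\in E\}$ has density at least $\delta/4$, and then it contains a line.

Along a line with wildcard set $\gamma$, the points $z_u$ form a tuple $(y,\dots,y)+\sum_{i\in\gamma}h^i$, where $y\in K_0$ is independent of the sum. This tuple has law $m_C$. There are at most $(k+1)^N$ lines, so $m_C(E^k)\ge(\delta/4)(k+1)^{-N}$. The integral is at least $(\delta/2)^k$ times this number.
\end{proof}

\begin{thm}\label{thm:aff}
Let $K$ be a compact group and let $f\colon K\to[0,1]$ be continuous. For all $k,d\in\N$ and $\delta\in(0,1]$ there is $n$ with the following property. If $\nu$ is an affine measure on $K^{W(n)}$ and $\int f(z_w)\,d\nu\ge\delta$ for every $w$, then for some line $\ell$
\[
\int\prod_{j=1}^kf(z_{\ell(j)})\,d\nu(z)\ge c(k,\delta).
\]
\end{thm}
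\begin{proof}
Suppose that there is a counterexample $\nu_n$ for every $n$. Take $V$ and $w^*$ from Theorem~\ref{thm:elim}, and let $\nu$ be a homogeneous limit given by Lemma~\ref{lem:hom}. Then $\nu$ is affine. Its word marginal is $m_{K_0}$ and its line marginal is $m_C$, for some closed cosets $K_0\subset K$ and $C\subset K_0^k$. Since $f$ is continuous,
\[
\int f\,dm_{K_0}\ge\delta\qquad\text{and}\qquad\int f(z_1)\cdots f(z_k)\,dm_C\le c(k,\delta).
\]
Every $x\in K_0$ equals $z_{w^*}$ for some $z\in\supp\nu$. All line tuples of this $z$ lie in $C$, so $(x,\dots,x)\in C$ by Corollary~\ref{cor:coset}. This contradicts Lemma~\ref{lem:diag}.
\end{proof}

The lower bound does not depend on $K$, $f$ or $d$. This will allow us to absorb approximation errors. We also record the special case $K=\F_p^s$, $f=\mathbf 1_{\{0\}}$.

\begin{cor}\label{cor:lin}
For every prime $p$, every $s\ge0$ and all $k,d\in\N$ there is $m$ with the following property. If an affine subspace $\Omega\subset(\F_p^s)^{W(m)}$ projects onto each factor $\F_p^s$, then there are $z\in\Omega$ and a line $\ell$ with $z_{\ell(1)}=\dots=z_{\ell(k)}=0$.
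\end{cor}

\subsection{Sumsets}
\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We may assume that $\delta\le1$. Put $c_0=c(k,\delta^2/8)$, and choose $\eta>0$ so small that
\[
\eps:=16\eta^2/\delta^4\le\min\{\delta^2/8,\ c_0/(2k)\}.
\]
Let $r=\lceil\eta^{-2}\rceil$ and let $K$ be the product of $2r$ copies of the complex unit circle. Fix a continuous $\psi\colon\R\to[0,1]$ which equals $0$ on $(-\infty,\delta^2/4]$ and $1$ on $[\delta^2/2,\infty)$. Put
\[
f(z)=\psi\bigl(\operatorname{Re}(z_1+\dots+z_{2r})\bigr).
\]
Let $n$ be given by Theorem~\ref{thm:aff} for $K$, $f$, $k$, $d$ and $\delta^2/8$.

Equip $X$ with the uniform probability measure $\mu$, and let $h_w=\mathbf 1_{A_w}*\mathbf 1_{B_w}$. Then $0\le h_w\le1$ and $\int h_w\,d\mu\ge\delta^2$, so $\mu(h_w\ge3\delta^2/4)\ge\delta^2/4$. Let $h'_w$ be the part of the Fourier expansion of $h_w$ over the characters $\chi$ with $|\widehat{\mathbf 1}_{A_w}(\chi)|\ge\eta$. It is real-valued. By Parseval's identity it has at most $r$ terms and $\|h_w-h'_w\|_2\le\eta$. Hence the set
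\[
R_w=\{|h_w-h'_w|\ge\delta^2/4\}
\]
has measure at most $\eps$.

Every complex number of modulus at most $1$, including $0$, is a sum of two numbers of modulus $1$. Therefore $h'_w$ is a sum of exactly $2r$ characters, each multiplied by a constant of modulus $1$. These are the coordinates of an affine map $\phi_w\colon X\to K$ with $f\circ\phi_w=\psi\circ h'_w$. Outside $R_w$, the function $f\circ\phi_w$ equals $1$ wherever $h_w\ge3\delta^2/4$, and it vanishes off $A_w+B_w$. In particular $\int f\circ\phi_w\,d\mu\ge\delta^2/4-\eps\ge\delta^2/8$.

The image of $\mu$ under $(\phi_w)_w$ is affine. So there is a line $\ell$ with $\int\prod_jf\circ\phi_{\ell(j)}\,d\mu\ge c_0$. Removing the sets $R_{\ell(j)}$, we get
\[
\mu\Bigl(\bigcap_{j=1}^k(A_{\ell(j)}+B_{\ell(j)})\Bigr)\ge c_0-k\eps\ge c_0/2.\qedhere
\]
\end{proof}

\subsection{Gaussian events}
The same argument works for Gaussian measures.

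\begin{thm}\label{thm:gauss}
Let $E\subset\R^r$ be a Borel set of positive Lebesgue measure. For all $k,d\in\N$ there are $n$ and $c>0$ with the following property. If $Z_w$, $w\in W(n)$, are jointly Gaussian and each $Z_w$ is a standard Gaussian vector in $\R^r$, then $\mathbb P(Z_{\ell(1)},\dots,Z_{\ell(k)}\in E)\ge c$ for some line $\ell$.
\end{thm}
\begin{proof}
Otherwise, for each $n$ there is such a family with all these probabilities less than $1/n$. Apply Lemma~\ref{lem:hom} to the laws of these families, with $V$ from Theorem~\ref{thm:elim}. The limit is a centered Gaussian measure. Let $\lambda$ be its line marginal. All word marginals are the standard Gaussian measure, so approximating $\mathbf 1_E$ in $L^1$ of that measure by continuous $[0,1]$-valued functions shows that $\lambda(E^k)=0$.

The support $C$ of $\lambda$ is a linear subspace of $(\R^r)^k$, and $\lambda$ is equivalent to Lebesgue measure on $C$. By Corollary~\ref{cor:coset}, $C$ contains the diagonal $\Delta$. Write $C=\Delta\oplus C'$. For all sufficiently small $h\in C'$ the set $\bigcap_j(E-h_j)$ has positive Lebesgue measure. Fubini's theorem gives $\lambda(E^k)>0$, a contradiction.
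\end{proof}

\section{Varieties over finite fields}

We begin with an example in the spirit of those in \cite{BFM,Ze}. It shows that for varieties the intersections along lines can all be smaller than for independent events.

\begin{exmp}\label{ex:neg}
Let $k=d=2$. For $x,y\in\F_2^n$ put $g_{\{v\}}=x_v+y_v+x_vy_v$ and $g_{\{u,v\}}=x_uy_v+x_vy_u$ for $u\ne v$. The quadrics
\[
E_w=\Bigl\{(t,x,y)\in\F_2^{1+2n}\colon t+\sum_{e\colon w(e)=2}g_e=0\Bigr\}
\]
have density $1/2$. For non-empty $\gamma$ we have $\sum_{e\subset\gamma}g_e=a+b+ab$, where $a=\sum_{v\in\gamma}x_v$ and $b=\sum_{v\in\gamma}y_v$. This vanishes only if $a=b=0$. So $E_{\ell(1)}\cap E_{\ell(2)}$ has density $1/8$ for every line $\ell$.
\end{exmp}

\subsection{Rank and equidistribution}
Fix a prime $p$ and $D\ge1$, and write $\F=\F_p$. Polynomials are regarded as functions on $\F^N$, and all bounds below are independent of $N$.

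The \emph{rank} $\rk(F)$ of a polynomial of degree at most $D$ is the least $R$ such that $F$ is a function of $R$ polynomials of degree less than $D$. It is infinite if there is no such $R$. Put $e_p(t)=\exp(2\pi it/p)$. The following theorem is due to Green and Tao \cite{GT} for $D<p$ and to Kaufman and Lovett \cite{KL} in general.

\begin{thm}\label{thm:KL}
For every $\eps>0$ there is $R(\eps)=R(\eps,p,D)$ such that every polynomial $F$ of degree at most $D$ with $|\mathbb E_x\,e_p(F(x))|\ge\eps$ has rank at most $R(\eps)$.
\end{thm}

The next two lemmas are versions of the equidistribution and regularization lemmas of \cite{GT}. For a map $Z\colon\F^N\to\F^t$ and $\xi\in\F^t$ we write $\xi\cdot Z=\sum_i\xi_iZ_i$.

\begin{lem}\label{lem:onto}
For all $t,b\ge0$ there is $\rho(t,b)$ with the following property. Let $E$ be a non-empty variety of complexity $(b,D-1)$. Let $Z\colon\F^N\to\F^{t'}$, $t'\le t$, have degree at most $D$, and assume that $\rk(\xi\cdot Z)>\rho(t,b)$ for all $\xi\ne0$. Then $Z(E)=\F^{t'}$.
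\end{lem}
\begin{proof}
Put $\eps=p^{-t-bD}$ and $\rho(t,b)=R(\eps)+1$. Write $E=\{Q=0\}$ with $Q\colon\F^N\to\F^b$ of degree less than $D$. For $z\in\F^{t'}$, the density of $E\cap\{Z=z\}$ is
\[
p^{-t'-b}\sum_{\xi,\eta}\mathbb E_x\,e_p\bigl(\xi\cdot(Z(x)-z)+\eta\cdot Q(x)\bigr).
\]
The terms with $\xi=0$ contribute $p^{-t'}$ times the density of $E$, which is at least $\eps$ by Warning's theorem. If $\xi\ne0$, then $\xi\cdot Z+\eta\cdot Q$ has rank greater than $R(\eps)$. So the remaining terms contribute less than $\eps$ in absolute value, and the density is positive.
\end{proof}

\begin{lem}\label{lem:reg}
For every $t\ge0$ and every function $g\colon\Z_{\ge0}\to\Z_{\ge0}$ there is $B(t,g)$ with the following property. If $Z\colon\F^N\to\F^{t'}$, $t'\le t$, has degree at most $D$, then there are $b\le B(t,g)$, a map $Q\colon\F^N\to\F^b$ of degree less than $D$ and a linear subspace $L\subset\F^{t'}$ such that
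\begin{enumerate}
\item $\xi\cdot Z$ is a function of $Q$ for every $\xi\in L$;
\item $\rk(\xi\cdot Z)>g(b)$ for every $\xi\notin L$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $b=0$ and $L=\{0\}$. If some $\xi\notin L$ violates (2), replace $L$ by $L+\F\xi$ and append to $Q$ at most $g(b)$ polynomials which determine $\xi\cdot Z$. This preserves (1), and the process stops after at most $t$ steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var}}
Writing each equation over $\F_q$ in a basis over the prime field, we may assume that $q=p$. We fix $p$ and $d$ and prove the theorem for all $k$ and $r$ by induction on $D$. For $D=0$ every non-empty variety is the whole space, so let $D\ge1$.

\smallskip
\emph{Choice of parameters.} Take $m$ such that Corollary~\ref{cor:lin} holds in $W(m)$ for all $s\le r$, and put $M=|W(m)|$. Define
\[
g_b(b')=\rho(Mr,\,Mb+b'),\qquad g(b)=B(Mr,g_b),\qquad B_0=B(r,g).
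\]
By the induction hypothesis for the alphabet $W(m)$ and Lemma~\ref{lem:sub}, there is $n_1$ with the following property. In every family of non-empty varieties of complexity $(B_0,D-1)$ indexed by $W(n_1)$, those indexed by some $m$-dimensional subspace have a common point. Finally, take $n$ such that every coloring of $W(n)$ with $(B_0+1)(r+1)$ colors is constant on a subspace of dimension $n_1$.

\smallskip
\emph{Regularization of each variety.} Write $E_w=\{F_w=0\}$, where $F_w\colon\F^N\to\F^r$ has degree at most $D$, and choose $x_w\in E_w$. Lemma~\ref{lem:reg}, applied to $F_w$ and $g$, gives $b_w\le B_0$, $Q_w$ and $L_w$. Let $\xi_1,\dots,\xi_{s_w}$ be a basis of a complement of $L_w$ in $\F^r$, and put
\[
E'_w=\{x\colon Q_w(x)=Q_w(x_w)\},\qquad Z_w=(\xi_1\cdot F_w,\dots,\xi_{s_w}\cdot F_w).
\]
Then $E'_w$ is a non-empty variety of complexity $(b_w,D-1)$. For $\xi\in L_w$ the polynomial $\xi\cdot F_w$ is constant on $E'_w$ and vanishes at $x_w$. Therefore
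\begin{equation}\label{eq:inside}
E'_w\cap\{Z_w=0\}\subset E_w.
\end{equation}
Moreover,
\begin{equation}\label{eq:high}
\rk(\xi\cdot Z_w)>g(b_w)\qquad\text{for all non-zero }\xi\in\F^{s_w}.
\end{equation}
By the choice of $n$ and $n_1$, there are an $m$-dimensional subspace $S$ and a point $x_0$ such that $(b_w,s_w)$ takes a single value $(b,s)$ on $S$ and $x_0\in E'_w$ for all $w\in S$.

\smallskip
\emph{Joint regularization.} Consider the map
\[
Z=(Z_w)_{w\in S}\colon\F^N\to(\F^s)^S,
\]
which has at most $Mr$ coordinates. Lemma~\ref{lem:reg}, applied to $Z$ and $g_b$, gives $b'\le g(b)$, $Q$ and $L$. The set
\[
E'=\{x\colon Q(x)=Q(x_0)\}\cap\bigcap_{w\in S}E'_w
\]
contains $x_0$ and is a variety of complexity $(Mb+b',D-1)$. For $\xi\in L$ the polynomial $\xi\cdot Z$ is constant on $E'$. For $\xi\notin L$ it has rank greater than $g_b(b')=\rho(Mr,Mb+b')$. Applying Lemma~\ref{lem:onto} to the polynomials given by a basis of a complement of $L$, we obtain
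\[
Z(E')=Z(x_0)+L^\perp.
\]
Denote this affine subspace by $\Omega$.

If $\xi\in L$, then $\rk(\xi\cdot Z)\le b'\le g(b)$. By \eqref{eq:high}, no non-zero element of $L$ is supported on a single factor $\F^s$. Equivalently, $\Omega$ projects onto every factor. Corollary~\ref{cor:lin} now gives $x\in E'$ and a line $\ell$ of $S$ such that $Z_{\ell(j)}(x)=0$ for all $j$. By \eqref{eq:inside}, $x\in E_{\ell(1)}\cap\dots\cap E_{\ell(k)}$. \qed

\section{Multiple VIP-recurrence property}

Throughout this section $G$ is a countable abelian group. The following standard substitution passes from words to VIP-systems.

\begin{lem}\label{lem:vip}
Let $P_1,\dots,P_k$ be VIP-systems in $G$ of degree at most $d$, and let $n\in\N$. There are VIP-systems $Q_w$, $w\in W(n)$, with the following property. For every non-empty $\alpha$ and every line $\ell$ there are $g\in G$ and a non-empty $\beta$ such that
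\[
Q_{\ell(j)}(\alpha)=g+P_j(\beta),\qquad j=1,\dots,k.
\]
\end{lem}
\begin{proof}
Identify the index set of the systems $P_j$ with $\N\times[n]$, and write $P_j(\beta)=\sum_{e\subset\beta}g_{j,e}$, where $1\le|e|\le d$. Put
\[
Q_w(\alpha)=\sum_{e\subset\alpha\times[n]}g_{w(\pr_2e),\,e}.
\]
Grouping the terms according to $\pr_1e$ shows that $Q_w$ is a VIP-system. If $\ell$ has wildcard set $\gamma$, take $\beta=\alpha\times\gamma$. The terms of $Q_{\ell(j)}(\alpha)$ with $e\subset\beta$ sum to $P_j(\beta)$, and the others do not depend on $j$.
\end{proof}

\begin{defn}
Let $(Y,\nu,S)$ be a measure preserving action of $G$ and let $K$ be a compact group. An action $T$ on $(Y\times K,\nu\times m_K)$ is an \emph{affine extension} of $S$ if
\[
T_g(y,z)=(S_gy,\ \sigma_{g,y}(z)),
\]
where each $\sigma_{g,y}$ is a continuous automorphism of $K$ followed by a translation.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
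Assume that $S$ has the multiple VIP-recurrence property. Let $P_1,\dots,P_k$ have degree at most $d$, and let $A\subset Y\times K$ have positive measure. Write $A_y$ for the section of $A$ over $y$.

The map $y\mapsto\mathbf 1_{A_y}$ takes values in the separable space $L^1(m_K)$. Its essential range contains an indicator $\mathbf 1_E$ with $m_K(E)=2\delta>0$. Put $c=c(k,\delta)$ and $\eps=\min\{\delta,c/(2k)\}$. Choose a continuous $f\colon K\to[0,1]$ with $\|f-\mathbf 1_E\|_1<\eps$. Then $\int f\,dm_K\ge\delta$, and the set
\[
B=\{y\colon\|f-\mathbf 1_{A_y}\|_1<\eps\}
\]
has positive measure.

Take $n$ from Theorem~\ref{thm:aff} and the systems $Q_w$ from Lemma~\ref{lem:vip}. By the assumption on $S$ there is a non-empty $\alpha$ such that, with $g_w=Q_w(\alpha)$, the set $B'=\bigcap_wS_{g_w}^{-1}B$ has positive measure. Fix $y\in B'$. The image of $m_K$ under $z\mapsto(\sigma_{g_w,y}(z))_w$ is affine, and all its word marginals equal $m_K$. So there is a line $\ell$, depending on $y$, with
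\[
\int\prod_{j=1}^kf\bigl(\sigma_{g_{\ell(j)},y}(z)\bigr)\,dm_K(z)\ge c.
\]
In the $j$-th factor replace $f$ by the indicator of the section of $A$ over $S_{g_{\ell(j)}}y\in B$. Each replacement changes the integral by at most $\eps$, hence
\[
m_K\bigl\{z\colon T_{g_{\ell(j)}}(y,z)\in A\text{ for }j=1,\dots,k\bigr\}\ge c/2.
\]
There are only finitely many lines, so for one of them $\bigcap_jT_{g_{\ell(j)}}^{-1}A$ has positive measure. By Lemma~\ref{lem:vip}, this set equals $T_g^{-1}\bigcap_jT_{P_j(\beta)}^{-1}A$ for some $g$ and some non-empty $\beta$. This proves \eqref{eq:rec}. The last assertion of the theorem is the case in which $Y$ is a point.
\end{proof}

\begin{cor}
Every action obtained from the trivial one by a possibly transfinite sequence of affine extensions, inverse limits and factors has the multiple VIP-recurrence property.
\end{cor}
\begin{proof}
The property clearly passes to factors. For inverse limits we use Furstenberg's usual argument. If $\mu(A)>0$, then on one of the approximating factors the conditional probability of $A$ exceeds $1-1/k$ on a set $B$ of positive measure. By the union bound, every $\alpha$ which satisfies \eqref{eq:rec} for $B$ also satisfies it for $A$.
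\end{proof}

Theorem~\ref{thm:var} gives a topological result for non-linear actions. It is the polynomial form of the multiple IP-recurrence property considered in \cite{KLOY}.

\begin{cor}
Let $G$ act by homeomorphisms $T_g$ on $\F_q^{\N}$. Assume that for each $i$ the $i$-th coordinate of $T_gx$ is a polynomial in finitely many coordinates of $x$, of degree bounded independently of $g$. Then for every non-empty open set $U$ and all VIP-systems $P_1,\dots,P_k$ there is a non-empty $\beta$ with
\[
T_{P_1(\beta)}^{-1}U\cap\dots\cap T_{P_k(\beta)}^{-1}U\ne\emptyset.
\]
\end{cor}
\begin{proof}
We may assume that $U$ is a cylinder. Then each $T_g^{-1}U$ is a non-empty variety in finitely many variables, of complexity bounded independently of $g$. Take $n$ from Theorem~\ref{thm:var} and $Q_w$ from Lemma~\ref{lem:vip}, and apply the theorem to the sets $E_w=T_{Q_w(\{1\})}^{-1}U$.
\end{proof}

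\begin{rem}
Every subset of $\F_q^N$ is a variety of some complexity. The full conjecture thus amounts to making $n$ in Theorem~\ref{thm:var} depend only on $k$, $d$ and the density of the varieties. Our argument does not give this, because it relies on bounded complexity to turn the constraints along lines into affine ones.
\end{rem}

A common extension of the ideas behind Theorems~\ref{thm:var} and~\ref{thm:gauss} might answer the following question.

\begin{ques}
Does the conjecture hold for events defined by boundedly many real polynomial inequalities of bounded degree in arbitrarily many independent Gaussian variables?
\end{ques}

\end{document}
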